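\documentclass[a4paper,english,cleveref,autoref]{lipics-v2021}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tin}{\mathrm{tree}\textnormal{-}\alpha}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}

\title{Separators and Fractional Tree-Independence-Number-Fragility: Approximation Schemes without Geometry, and a Counterexample}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Separators and Fractional $\tin$-Fragility}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Graph algorithms analysis}
\keywords{Independent packing, fat objects, induced minors, separators, fragility, PTAS}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Galby, Munaro and Yang obtained approximation schemes for independent packing problems on efficiently fractionally tree-independence-number-fragile classes, and showed that intersection graphs of fat objects form such a class when a geometric realization is given. We remove the need for a realization, and replace fatness by two graph-theoretic conditions. We also prove that graphs of bounded degeneracy excluding an induced minor are efficiently fractionally treewidth-fragile, which settles a conjecture of Dvo\v{r}\'ak for classes excluding an induced minor. Finally, we disprove Munaro's conjecture that separators of strongly sublinear independence number always imply fractional tree-independence-number-fragility.
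\end{abstract}

\section{Introduction}

Baker's technique~\cite{Bak94} and the shifted quadtrees of~\cite{Cha03,EJS05} give polynomial-time approximation schemes (PTASes) for the same reason. In both, one deletes a random set of vertices, each vertex with small probability, and what remains can be handled by dynamic programming. Dvo\v{r}\'ak~\cite{Dvo16} called a class \emph{fractionally treewidth-fragile} if the remainder can be made to have bounded treewidth. Asking instead for bounded tree-independence number gives \emph{fractional $\tin$-fragility}, which allows large cliques. The main theorem of Galby, Munaro and Yang~\cite{GMY23} states that \textsc{Max Weight Independent Packing} has a PTAS on every class that is efficiently fractionally $\tin$-fragile, and that intersection graphs of fat objects in $\mathbb{R}^d$ form such a class. Their subsequent paper~\cite{GMY24} treats many further problems.

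In both papers, the deleted sets for fat objects are read off a geometric realization, which has to be part of the input. It is natural to look for a reason for fragility that is visible in the graph, and small separators are the obvious candidate. Dvo\v{r}\'ak~\cite{Dvo16} conjectured that every hereditary class with balanced separators of size $O(n^{1-\delta})$, for some $\delta>0$, is fractionally treewidth-fragile. Munaro~\cite[Conjecture~1.3]{Mun26} recently made the stronger conjecture that every hereditary class with balanced separators of \emph{independence number} $O(n^{1-\delta})$ is fractionally $\tin$-fragile. We address the following question.
\begin{center}
\textit{Which separator properties imply fragility, and can the deleted sets be computed from the graph alone?}
\end{center}

\subsection{Our results}

Our first result strengthens the main theorem of~\cite{GMY23}. Informally, a graph has \emph{oblivious separators} if it has random balanced separators that meet every vertex set in a strongly sublinear part of it, as measured by the independence number. The remaining terms are defined in \Cref{sec:prelim,sec:oblivious}.

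\begin{theorem}\label{main:fat}
Every class of bounded $\alpha$-degeneracy with oblivious separators is efficiently fractionally $\tin$-fragile. Given only an $n$-vertex graph of the class and $r\in\mathbb{N}$, one can compute in time $n^{\poly(r)}$ a $(1-1/r)$-general cover, together with tree decompositions of its members of independence number $\poly(r)$. For all fixed $c$ and $d$, this applies to intersection graphs of $c$-fat collections in $\mathbb{R}^d$.
\end{theorem}

Consequently, \textsc{Max Weight Independent Packing} has a PTAS on intersection graphs of fat objects with no realization given (\Cref{sec:ptas}). To the best of our knowledge, this is new already for \textsc{Max Weight Independent Set} on disk graphs. The same recursion, combined with a sampling argument, applies to objects that are far from fat.

\begin{theorem}\label{main:sparse}
For every graph $H$ and every $t\in\mathbb{N}$, the class of $t$-degenerate $H$-induced-minor-free graphs is efficiently fractionally treewidth-fragile. A $(1-1/r)$-general cover, together with tree decompositions of its members of width $\poly(r)$, can be computed in time $2^{\poly(r)}n^{O(1)}$.
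\end{theorem}

Hereditary classes with strongly sublinear separators have bounded degeneracy~\cite{DN16}, so \Cref{main:sparse} proves Dvo\v{r}\'ak's conjecture for all classes excluding an induced minor. By a theorem of K\"uhn and Osthus~\cite{KO04}, the degeneracy bound can be replaced by the absence of a $K_{s,s}$ subgraph. Thus \Cref{main:sparse} covers string graphs with no $K_{s,s}$ subgraph. It also covers pseudo-disk graphs of bounded clique number, which have bounded degeneracy (see~\cite{Mun26}).

The natural common generalization of these two fragility statements is Munaro's conjecture. We show that it is false.

\begin{theorem}\label{main:counter}
There is a hereditary class $\mathcal{C}$ with the following properties.
\begin{enumerate}
\item Every $n$-vertex graph in $\mathcal{C}$ has $O(n^{5/6})$ cliques whose deletion leaves components with at most $n/2$ vertices.
\item For every $k$, some graph in $\mathcal{C}$ has no $(1-1/28)$-general cover all of whose members have tree-independence number at most $k$.
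\end{enumerate}
In particular, $\mathcal{C}$ is not fractionally $\tin$-fragile.
\end{theorem}

The class $\mathcal{C}$ has bounded $\alpha$-degeneracy, so oblivious separators cannot be replaced by ordinary ones in \Cref{main:fat}. Our construction relies on large cliques, and it does not settle Dvo\v{r}\'ak's conjecture in general. We also leave open whether pseudo-disk graphs of unbounded clique number are fractionally $\tin$-fragile~\cite[Question~7]{GMY24}.

\subsection{Other related work}

\hspace{\parindent}\textbf{Schemes without a realization.} Nieberg et al.~\cite{NHK04} gave such a PTAS for \textsc{Max Weight Independent Set} on unit disk graphs. For objects of arbitrary sizes, local search gives a PTAS in the unweighted case~\cite{CH12,HQ17}. With weights, Bonnet and Chang~\cite{BC26} obtained a quasi-polynomial-time scheme on every hereditary class with separators that are strongly sublinear in the number of edges. This includes disk graphs and all classes excluding an induced minor.

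\textbf{Excluded induced minors.} Korhonen and Lokshtanov~\cite{KL24} stated that these graphs have balanced separators of size $O(\sqrt{|E(G)|})$. Their argument relied on a flawed decomposition result, and Davies et al.~\cite{DRSW26} gave a new proof, on which we rely. Lokshtanov et al.~\cite{LPSXZ26} used this theorem to obtain quasi-polynomial-time schemes for vertex-deletion problems.

\textbf{Techniques.} Our random cubes are those of the geometric separator theorems in~\cite{Cha03,HQ17,SW98}. The control of boundaries in \Cref{sec:oblivious} follows the usual top-down construction of tree decompositions, with a linear program in the spirit of Dallard et al.~\cite{DFGKM}. The counting in \Cref{sec:sparse} is the method of Clarkson and Shor~\cite{CS89}; a related sampling argument appears in~\cite{LPSXZ26}. The building blocks of our counterexample resemble Laakso's spaces~\cite{Laa00}, and adjacency to ancestors also occurs in the layered wheels of Chudnovsky and Trotignon~\cite{CT24}.

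\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $n=|V(G)|$. For $Y\subseteq V(G)$, we write $\alpha(Y)$ for the independence number of $G[Y]$, $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$, and $N[Y]=Y\cup N(Y)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{separation} is a partition $(A,S,B)$ of the vertex set, with possibly empty parts, in which $A$ and $B$ are anticomplete. An \emph{induced minor} is obtained by deleting vertices and contracting edges. Vertex weights $w$ are positive integers, and $w(G)$ is their sum.

\textbf{Fragility.} The \emph{independence number} of a tree decomposition is the maximum of $\alpha(Y)$ over its bags $Y$. The \emph{tree-independence number} $\tin(G)$ is the minimum of this quantity over all tree decompositions of $G$~\cite{DMS24}. A \emph{$(1-1/r)$-general cover} of $G$ is a nonempty multiset of subsets of $V(G)$ such that every vertex lies in at least a $1-1/r$ fraction of them. For $p\in\{\tw,\tin\}$, a class is \emph{fractionally $p$-fragile} if there is a function $f$ such that, for every $r$, each graph $G$ of the class has such a cover with $p(G[C])\le f(r)$ for all members $C$. It is \emph{efficiently} so if, for each fixed $r$, the cover and the corresponding tree decompositions can be computed in polynomial time.

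\textbf{Degeneracy.} A graph has \emph{$\alpha$-degeneracy} at most $c$ if every nonempty induced subgraph has a vertex whose closed neighborhood has independence number at most $c$. For fixed $c$, we can then order the vertices in polynomial time so that $\alpha(N^+[v])\le c$ for all $v$, where $N^+[v]$ consists of $v$ and its later neighbors. Given $Y\subseteq V(G)$, repeatedly select the first remaining vertex $v$ of $Y$ and discard $N^+[v]$. This yields an independent set $I(Y)\subseteq Y$ such that the sets $N^+[v]$, for $v\in I(Y)$, cover $Y$. Hence $\alpha(Y)/c\le |I(Y)|\le\alpha(Y)$.

We need two standard tools, whose proofs we include. The first reduces the construction of covers to a weighted deletion problem.

\begin{lemma}\label{lem:cover}
Let $0<\varepsilon<1/3$ and $n\ge2$. Suppose that, for any weights $w$ on $G$, an algorithm returns a set $X$ with $w(X)\le\varepsilon w(G)$. Then $O(\varepsilon^{-1}\log n)$ calls, with weights bounded by a polynomial in $n$, yield sets whose complements form a $(1-3\varepsilon)$-general cover.
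\end{lemma}

\begin{proof}
Make $s=\lceil\varepsilon^{-1}\log_2 n\rceil$ calls. Start with unit weights, and after each call double the weights of the returned vertices. The final total weight is at most $n(1+\varepsilon)^s$. Thus each vertex is returned at most $\log_2n+s\log_2(1+\varepsilon)\le3\varepsilon s$ times.
\end{proof}

A set $S$ is \emph{$(W,\gamma)$-balanced} if no component of $G-S$ contains more than $(1-\gamma)|W|$ vertices of $W$. The second tool is region growing~\cite{GVY96,LR99}.

\begin{lemma}\label{lem:approx}
Let $G$ have nonnegative vertex costs, and let $W\subseteq V(G)$ with $|W|=N\ge2$. If there is a $(W,\gamma)$-balanced set of cost at most $\tau$, then a $(W,\gamma/4)$-balanced set of cost $O(\gamma^{-1}\tau\log N)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
For vertex lengths $x\ge0$, let $\dist(u,v)$ be the least total length of the vertices of a $u$--$v$ path. By linear programming, minimize $\sum_v\cost(v)x_v$ subject to
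\[
\sum_{(u,v)\in W^2}\min\{1,\dist(u,v)\}\ge\gamma N^2.
\]
The indicator of a $(W,\gamma)$-balanced set is feasible, so the optimum $\tau^*$ is at most $\tau$. If $\tau^*=0$, return the vertices of positive length.

Otherwise, take a remaining vertex $u\in W$ and view each remaining vertex $v$ as the interval $[\dist(u,v)-x_v,\dist(u,v))$, with distances measured in the remaining graph. Let $\mathrm{vol}(\rho)$ be $\tau^*/N$ plus the cost-weighted length of the parts of these intervals below $\rho$. Its derivative is the cost of the vertices whose intervals contain $\rho$. Since $\tau^*/N\le\mathrm{vol}\le2\tau^*$, for some $\rho<\gamma/4$ these vertices cost $O(\gamma^{-1}\log N)\mathrm{vol}(\rho)$. Add them to the output, remove them together with the vertices at distance at most $\rho$ from $u$, and repeat until no vertex of $W$ remains. The volumes used sum to at most $2\tau^*$, which gives the cost bound.

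After deleting the output, any two vertices of $W$ in one component are at distance less than $\gamma/2$. If a component contained more than $(1-\gamma/4)N$ of them, the displayed sum would be less than $(\gamma/2+2\gamma/4)N^2=\gamma N^2$.
\end{proof}

\section{Cutting level by level}\label{sec:levels}

This section contains the part common to \Cref{main:fat,main:sparse}. We sort the vertices into levels according to a notion of weight, and levels take over the role played by geometric size in~\cite{GMY23}. At each step we find the level that dominates the cost of cutting, and make a cut that is balanced for this level. The level pays for the cut, and its payments form a geometric series.

Fix $c,\kappa\ge1$ and $0<\beta<\beta_1<\beta_2<1$. Implicit constants may depend on these parameters. Let $G$ have $\alpha$-degeneracy at most $c$ and weights $w$. Given a partition of $V(G)$ into \emph{levels} $V_0,V_1,\ldots$, put $a_j(C)=\alpha(C\cap V_j)$.

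\begin{definition}
The levels are \emph{admissible} if the following hold.
\begin{description}
\item[(A1)] $\sum_j2^j\alpha(V_j)\le\kappa w(G)$.
\item[(A2)] For all $C\subseteq V(G)$, all $\ell$, and every independent set $W\subseteq C\cap V_\ell$ with $|W|\ge\kappa$, the graph $G[C]$ has a $(W,1/\kappa)$-balanced set $S$ with
\[
w(S)+2^\ell|S\cap W|\le\kappa\sum_j2^ja_j(C)^\beta.
\]
\end{description}
\end{definition}

Let $\Phi(C)=\max_j2^ja_j(C)^{\beta_1}$, and note that $\Phi$ is monotone under inclusion. If $a_j(C)\ne0$, then $2^j\le\Phi(C)$ and $2^ja_j(C)^\beta\le\Phi(C)^{\beta/\beta_1}2^{j(1-\beta/\beta_1)}$. Summing over $j$ gives
\begin{equation}\label{eq:phi}
\sum_j2^ja_j(C)^\beta=O(\Phi(C)).
\end{equation}

\begin{lemma}\label{lem:step}
There is a constant $\eta>0$ such that the following holds for all sufficiently large $K$. Given admissible levels and a nonempty set $C$, we can find in polynomial time a level $\ell$ with $\Phi(C)\le c\,2^\ell a_\ell(C)^{\beta_1}$ and one of the following outcomes.
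\begin{description}
\item[(R)] $1\le a_\ell(C)\le cK$.
\item[(C)] $a_\ell(C)>K$, and we are given a separation $(C_1,X,C_2)$ of $G[C]$ with $a_\ell(C_i)\le(1-\eta)a_\ell(C)$ for $i=1,2$ and $w(X)=O(2^\ell a_\ell(C)^{\beta_2})$.
\end{description}
\end{lemma}

\begin{proof}
Choose $\ell$ maximizing $2^\ell|I(C\cap V_\ell)|^{\beta_1}$, and let $W=I(C\cap V_\ell)$ and $N=|W|$. Then $\Phi(C)\le c\,2^\ell N^{\beta_1}$. If $N\le K$, outcome (R) holds.

Otherwise, give each $v\in C$ cost $w(v)$, plus $2^\ell$ if $v\in W$. By (A2), \eqref{eq:phi} and \Cref{lem:approx}, we find a $(W,1/(4\kappa))$-balanced set $X$ in $G[C]$ of cost $O(2^\ell N^{\beta_1}\log N)=O(2^\ell N^{\beta_2})$. In particular, $|X\cap W|\le N/(16\kappa)$ when $K$ is large. Add components of $G[C\setminus X]$ to $C_1$, in decreasing order of the number of vertices of $W$ they contain, until $|C_1\cap W|\ge N/(16\kappa)$. Let $C_2$ be the rest. Then $C_1\cap W$ either lies in one component or has size less than $N/(8\kappa)$, and in both cases $|C_2\cap W|\ge N/(16\kappa)$. Since $C_1$ and $C_2$ are anticomplete,
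\[
a_\ell(C_i)\le a_\ell(C)-|C_{3-i}\cap W|\le\Big(1-\frac1{16\kappa c}\Big)a_\ell(C).\qedhere
\]
\end{proof}

A \emph{recursion tree} is a rooted tree whose nodes are nonempty vertex sets, called \emph{regions}. Its root is $V(G)$, and the children of each region are pairwise anticomplete proper subsets of it. Such a tree has fewer than $2n$ nodes, and regions that are incomparable in the tree are anticomplete.

Applying \Cref{lem:step} to a region $C$ gives one of two steps. In a \emph{retirement step}, corresponding to (R), we \emph{retire} $C\cap V_\ell$ and continue with the child $C\setminus V_\ell$. In a \emph{cutting step}, corresponding to (C), we \emph{delete} $X$ and continue with the children $C_1$ and $C_2$. Empty children are omitted. The next lemma allows the tree to contain other kinds of steps as well.

\begin{lemma}\label{lem:account}
In any recursion tree, the sum of $2^\ell a_\ell(C)^{\beta_2}$ over all cutting steps is $O(K^{\beta_2-1})w(G)$. The sum of $2^\ell a_\ell(C)$ over all retirement steps is $O(w(G))$.
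\end{lemma}

\begin{proof}
Fix $\ell$, and let $K_i=K(1-\eta)^{-i}$ for $i\ge0$. The regions at which a cutting step of level $\ell$ is made and $K_i<a_\ell(C)\le K_{i+1}$ are pairwise incomparable, hence anticomplete. Their values $a_\ell(C)$ therefore sum to at most $\alpha(V_\ell)$, and they contribute at most $2^\ell\alpha(V_\ell)K_i^{\beta_2-1}$. Sum over $i$ and $\ell$ and use (A1). The regions at which level $\ell$ is retired are also pairwise incomparable, so (A1) gives the second bound.
\end{proof}

\section{Fractional $\tin$-fragility from oblivious separators}\label{sec:oblivious}

\begin{definition}
A class has \emph{oblivious separators} if there are $\lambda\ge1$ and $0<\beta<1$ with the following property. For every graph $G$ in the class and every independent set $W$ with $|W|\ge\lambda$, there is a random separation $(A,S,B)$ of $G$ such that $|A\cap W|,|B\cap W|\ge|W|/\lambda$ always holds, and
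\[
\E[\alpha(S\cap Y)]\le\lambda\,\alpha(Y)^\beta\qquad\text{for every }Y\subseteq V(G).
\]
\end{definition}

Only the existence of these separations is assumed; our algorithm never samples them. Throughout this section, $G$ has weights $w$ and belongs to a class with oblivious separators and $\alpha$-degeneracy at most $c$.

\begin{lemma}\label{lem:levels}
We can compute in polynomial time admissible levels, with $\kappa=\max\{c,3\lambda\}$, such that $w(Z)\le2^{j+1}\alpha(Z)$ for all $j$ and all $Z\subseteq V_j$.
\end{lemma}

\begin{proof}
Consider $j=\lfloor\log_2w(G)\rfloor,\ldots,0$ in turn. While there is an unassigned vertex $v$ such that the unassigned part of $N^+[v]$ has weight at least $2^j$, assign this part to $V_j$. Every vertex is eventually assigned. The level $V_j$ is a disjoint union of sets of weight at least $2^j$ and independence number at most $c$. Thus $2^j\alpha(V_j)\le c\,w(V_j)$, which gives (A1).

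For $v\in V_j$ we have $w(N^+[v]\cap V_j)<2^{j+1}$, since otherwise $v$ would have been assigned earlier. Covering $Z$ by the sets $N^+[v]$ with $v\in I(Z)$ gives $w(Z)\le2^{j+1}\alpha(Z)$.

Finally, let $C$ and $W\subseteq C\cap V_\ell$ be as in (A2), and take the random separation for $W$. Then
\begin{equation}\label{eq:expect}
\E[w(S\cap C)]\le2\lambda\sum_j2^ja_j(C)^\beta
\end{equation}
and $\E|S\cap W|\le\lambda a_\ell(C)^\beta$. Some outcome therefore gives a set $S\cap C$ satisfying (A2).
\end{proof}

Retired vertices will be placed in bags, so a region must not be adjacent to too many of them. The next lemma lets us reduce their independence number at the price of one more cut.

\begin{lemma}\label{lem:boundary}
Let $L$ be sufficiently large, and let $B$ and $C$ be disjoint sets with $L\le\alpha(B)\le2L$. In time $n^{O(L)}$ we can find a separation $(C_1,X,C_2)$ of $G[C]$ with $w(X)=O(\Phi(C))$ and
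\[
\alpha(B\cap N(C_i))\le\alpha(B)-L/(2\lambda)\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
Compute a maximum independent set $W$ of $G[B]$, and put $k=3\lambda(2L)^\beta$. By Markov's inequality, \eqref{eq:phi} and \eqref{eq:expect}, there is a separation $(A_1,S,A_2)$ of $G$ such that $|A_i\cap W|\ge L/\lambda$ for $i=1,2$, $\alpha(S\cap B)\le k$, and $w(S\cap C)=O(\Phi(C))$.

We try all pairs of disjoint sets $W_1,W_2\subseteq W$ of size at least $L/\lambda$, and keep the lightest set $X$ produced below. Let $B_i=B\cap N[W_i]$. Minimize $\sum_{v\in C}w(v)x_v$ over nonnegative vectors $x\in\mathbb{R}^C$ and $y\in\mathbb{R}^B$ subject to the following constraints.
\begin{itemize}
\item $y(I)\le k$ for every independent set $I\subseteq B$.
\item $y_{b_1}+x(P)+y_{b_2}\ge1$ whenever $b_1\in B_1$, $b_2\in B_2$, and $P$ is a path in $G[C]$ from a neighbor of $b_1$ to a neighbor of $b_2$.
\end{itemize}
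There are $n^{O(L)}$ constraints of the first kind, and those of the second kind can be checked by shortest-path computations. For the choice $W_i=A_i\cap W$ we have $B_i\subseteq A_i\cup S$. The indicator of $S$ is then feasible, and the optimum is $O(\Phi(C))$.

Given an optimal solution, let $S'=\{b\in B:y_b\ge1/3\}$, so that $\alpha(S')\le3k$. Every path in $G[C]$ from a neighbor of $B_1\setminus S'$ to a neighbor of $B_2\setminus S'$ has $x$-length at least $1/3$. By the max-flow min-cut theorem, we can find $X\subseteq C$ meeting all these paths with $w(X)\le3\sum_vw(v)x_v$. Let $C_1$ be the union of the components of $G[C\setminus X]$ with a neighbor in $B_1\setminus S'$, and let $C_2$ be the rest. Then $B\cap N(C_i)\subseteq(B\setminus B_{3-i})\cup S'$. Since $W_{3-i}$ is anticomplete to $B\setminus B_{3-i}$,
\[
\alpha(B\cap N(C_i))\le\alpha(B)-L/\lambda+3k\le\alpha(B)-L/(2\lambda)
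\]
for large $L$.
\end{proof}

\begin{theorem}\label{thm:oblivious}
For every $0<\varepsilon<1$, we can compute in time $n^{\poly(1/\varepsilon)}$ a set $X$ with $w(X)\le\varepsilon w(G)$ and a tree decomposition of $G-X$ of independence number $\poly(1/\varepsilon)$.
\end{theorem}

\begin{proof}
Use the levels of \Cref{lem:levels}. Let $K$ be large and $L\ge4\lambda cK$; both are fixed at the end. We build a recursion tree. For a region $C$, let $B(C)$ be the set of vertices of $N(C)$ retired at ancestors of $C$.

If $\alpha(B(C))<L$, make a retirement or cutting step according to \Cref{lem:step}. Otherwise make a \emph{boundary step}: apply \Cref{lem:boundary} to $B(C)$ and $C$, delete the resulting separator, and continue with $C_1$ and $C_2$. These are proper subsets of $C$, since every vertex of $B(C)$ has a neighbor in $C$.

Only retirement steps can increase $\alpha(B(C))$, and they do so by at most $cK$. Inductively, $\alpha(B(C))<L+cK\le2L$ for every region, so \Cref{lem:boundary} is applicable. Moreover, every child $C'$ of a boundary step satisfies
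\begin{equation}\label{eq:slack}
\alpha(B(C'))\le L+cK-L/(2\lambda)\le L-L/(4\lambda).
\end{equation}

Let $X$ be the set of all deleted vertices. Assign to each region $C$ the bag consisting of $B(C)$ and the vertices retired at $C$, if any. Every bag has independence number at most $L+cK$. Two adjacent vertices outside $X$ are retired at comparable regions, and both lie in the bag of the lower one. The bags containing a vertex $v$ are those of the region where $v$ is retired and of its descendants that contain a neighbor of $v$; these form a subtree. We have thus obtained a tree decomposition of $G-X$.

\begin{claim}
$w(X)=O(K^{\beta_2-1}+K/L)\,w(G)$.
\end{claim}

\begin{claimproof}
By \Cref{lem:account}, the cutting steps delete weight $O(K^{\beta_2-1})w(G)$. A boundary step at $C$ deletes weight $O(\Phi(C))$. Consider the maximal sequence of consecutive retirement steps immediately above $C$, and let $C'$ be the region at which it starts.

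Suppose that the parent $D$ of $C'$ is a cutting step, of level $\ell$. Then $\Phi(C)\le\Phi(D)=O(2^\ell a_\ell(D)^{\beta_2})$, and we charge the boundary step to $D$. Each cutting step is charged at most twice, so these charges total $O(K^{\beta_2-1})w(G)$.

Otherwise, $C'$ is the root or a child of a boundary step, and \eqref{eq:slack} holds. Let $R_1,\ldots,R_s$ be the sets retired in the sequence, of levels $\ell_1,\ldots,\ell_s$. Since $\alpha(B(C))\ge L$, we have $\sum_i\alpha(R_i)\ge L/(4\lambda)$. By \Cref{lem:step} and the monotonicity of $\Phi$, we also have $\Phi(C)=O(K2^{\ell_i})$ for every $i$. Hence
\[
\Phi(C)=O(K/L)\sum_i2^{\ell_i}\alpha(R_i).
\]
Each retirement step belongs to at most one such sequence. By \Cref{lem:account}, these boundary steps delete weight $O(K/L)w(G)$ in total.
\end{claimproof}

It suffices to take first $K$ and then $L$ to be sufficiently large polynomials in $1/\varepsilon$.
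\end{proof}

\subsection{Intersection graphs of fat objects}

An \emph{object} is a nonempty compact subset of $\mathbb{R}^d$. Cubes are closed and axis-parallel, and the \emph{size} of an object is the least side length of a cube containing it. A collection is \emph{$c$-fat} if, for every $s>0$, each cube of side $s$ meets at most $c$ pairwise disjoint objects of size at least $s$. This is a restatement of the definition in~\cite{GMY23}.

\begin{lemma}\label{lem:fat}
Intersection graphs of $c$-fat collections in $\mathbb{R}^d$ have $\alpha$-degeneracy at most $c$, and have oblivious separators with $\beta=d/(d+1)$.
\end{lemma}

\begin{proof}
For the first assertion, take a smallest object of any subcollection and apply fatness to its enclosing cube. If that object is a point, its neighborhood is a clique.

Let $W$ be an independent set of size $N>2\cdot3^d$, and choose a point in each of its objects. These points are distinct. Put $q=\lceil N/(2\cdot3^d)\rceil\ge2$, take a smallest cube containing at least $q$ of the points, and rescale so that its side is $1$. Let $Q_z$ be the concentric cube of side $z$. The cube $Q_2$ is covered by $3^d$ cubes of side $2/3$, so it contains at most $3^d(q-1)<N/2$ of the points.

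Choose $z\in[1,2)$ uniformly. Let $A_z$ consist of the objects contained in $Q_z$, let $B_z$ consist of those disjoint from $Q_z$, and let $S_z$ be the rest. This is a separation. At least $q$ members of $W$ lie in $A_z\cup S_z$, and at least $N/2$ lie in $B_z\cup S_z$.

Fix a nonempty set $Y$ and a positive integer $T$. Call an object \emph{small} if its size is less than $1/(4T)$. The other objects of $S_z$ meet $Q_2$, which is covered by $(8T)^d$ cubes of side $1/(4T)$. They therefore have independence number at most $c(8T)^d$. A small object of $S_z$ lies within $\ell_\infty$-distance less than $1/(4T)$ of the boundary of $Q_z$. Hence, if $|z-z'|\ge1/T$, the small objects of $S_z$ are disjoint from those of $S_{z'}$. Averaging over the $T$ values in $[1,2)$ that are congruent to $z$ modulo $1/T$ gives
\[
\E[\alpha(S_z\cap Y)]\le\alpha(Y)/T+c(8T)^d.
\]
For $T=\lceil\alpha(Y)^{1/(d+1)}\rceil$ this is $O(\alpha(Y)^\beta)$.

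In particular, for large $N$, we have $|S_z\cap W|\le N/(4\cdot3^d)$ with probability at least $1/2$. Condition on this event. Both sides then contain at least $N/(4\cdot3^d)$ members of $W$, and all the expectations at most double.
\end{proof}

\Cref{main:fat} follows from \Cref{thm:oblivious,lem:fat,lem:cover}.

\section{Sparse graphs excluding an induced minor}\label{sec:sparse}

In this section, implicit constants may depend on $H$ and $t$. We use the theorem that $H$-induced-minor-free graphs with $m\ge1$ edges have balanced separators of size $O(\sqrt m)$~\cite{DRSW26,KL24}. Treewidth is at most a constant times the largest size of a minimum balanced separator of a subgraph~\cite{DN19}. Hence these graphs have treewidth $O(\sqrt m)$. We first derive a weighted version.

\begin{lemma}\label{lem:weighted}
Every $H$-induced-minor-free graph $G$ with weights $w$ has a tree decomposition whose bags have weight
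\[
O\bigg(\Big(\sum_vw(v)^2+\sum_{uv\in E(G)}w(u)w(v)\Big)^{1/2}\bigg).
\]
\end{lemma}

\begin{proof}
Obtain $G'$ by replacing each vertex $v$ with a clique of $w(v)$ twins. Let $H'$ be the complete graph on $V(H)$ with every edge subdivided once. We claim that $G'$ is $H'$-induced-minor-free.

Otherwise, project the branch sets of a model to $G$. We obtain connected sets $B_i$ for the vertices of $H$ and $P_{ij}$ for the subdivision vertices. Sets corresponding to nonadjacent vertices of $H'$ are anticomplete, and each $B_i\cup P_{ij}\cup B_j$ is connected. For each edge $ij$ of $H$, take a shortest $B_i$--$B_j$ path in this union. Its interior lies in $P_{ij}$; add it to one of $B_i$ and $B_j$. This gives an induced-minor model of $H$ in $G$, a contradiction.

Thus $G'$ has a tree decomposition with bags of the stated size. Put $v$ in a bag precisely when that bag contains all its twins. Intersections of subtrees are subtrees, and every clique lies in a bag, so this is the required tree decomposition of $G$.
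\end{proof}

Before proving \Cref{main:sparse}, we outline the argument. The recursion of \Cref{sec:levels} leaves few vertices of level $i$ in each component of the graph induced by the first $i$ levels. Such a component can still have many neighbors of higher level: think of short paths crossing a long row of parallel strings. We therefore sample vertices and delete their neighbors of lower level, which in this example cuts the row along the sampled strings. The excluded induced minor guarantees that this works in general.

\begin{proof}[Proof of \Cref{main:sparse}]
By \Cref{lem:cover}, it suffices, given $w$ and $\varepsilon$, to find a set $X$ with $w(X)\le\varepsilon w(G)$ and a tree decomposition of $G-X$ of width $\poly(1/\varepsilon)$.

Order the vertices so that each has at most $t$ later neighbors. In this order, let $\hat w(v)$ be the least power of two that is at least both $w(v)$ and $\frac1{4t}\sum_u\hat w(u)$, where the sum is over the earlier neighbors of $v$. Then $\hat w(G)\le2w(G)+\hat w(G)/2$, so $\hat w(G)\le4w(G)$. After dividing $\varepsilon$ by four, we may replace $w$ with $\hat w$. Thus all weights are powers of two, and the earlier neighbors of each vertex $v$ have total weight at most $4t\,w(v)$. Let $V_j$ be the set of vertices of weight $2^j$. Every vertex has at most $3t$ neighbors of higher level: at most $t$ later ones and at most $2t$ earlier ones.

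These levels are admissible with $c=t$, $\beta=1/2$ and $\kappa=O(1)$. Condition (A1) is immediate. For $C\subseteq V(G)$, using $(t+1)$-colorability,
\[
\sum_{v\in C}w(v)^2+\sum_{uv\in E(G[C])}w(u)w(v)\le(4t+1)\sum_{v\in C}w(v)^2=O\Big(\sum_j4^ja_j(C)\Big).
\]
Apply \Cref{lem:weighted} to $G[C]$. For any $W\subseteq C\cap V_\ell$, some bag $S$ is $(W,1/2)$-balanced. It satisfies $2^\ell|S\cap W|\le w(S)=O(\sum_j2^ja_j(C)^{1/2})$, proving (A2).

Build a recursion tree using only retirement and cutting steps, and let $X_1$ be the set of deleted vertices. By \Cref{lem:account}, $w(X_1)=O(K^{\beta_2-1})w(G)$. Let $G_i=G[V_{\le i}\setminus X_1]$.

\begin{claim}\label{cl:few}
Every component of $G_i$ contains $O(K)$ vertices of $V_i$.
\end{claim}

\begin{claimproof}
A component $Q$ stays inside one region until the first step that retires one of its vertices. Let this step have region $C$ and level $\ell\le i$. Then $2^ia_i(C)^{\beta_1}\le\Phi(C)=O(2^\ell K^{\beta_1})$. Hence $|Q\cap V_i|\le(t+1)a_i(C)=O(K)$.
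\end{claimproof}

Let $p\le1/(6t)$, and form $Z$ by choosing each vertex independently with probability $p$. Let $X_2$ be the set of vertices with a higher-level neighbor in $Z$. Then $\E[w(X_2)]\le3tp\,w(G)$.

Fix $i$, and write $U=V_{>i}$ and $Z_i=Z\cap U$. For $v\in V_i\setminus X_1$ and $Z'\subseteq U$, let $Q_v(Z')$ be the component of $G_i-N(Z')$ containing $v$, or the empty set if $v\in N(Z')$. Let $b(v)$ be the number of vertices of $U$ with a neighbor in $Q_v(Z_i)$.

\begin{claim}\label{cl:sample}
$\sum_{v\in V_i\setminus X_1}\E[b(v)]=O(|V_i|/p+K|V_{>i}|)$.
\end{claim}

\begin{claimproof}
For $a\in U$, let $E_{v,a}$ be the event that $a$ has a neighbor in $Q_v(Z_i\setminus\{a\})$. This event is independent of whether $a\in Z$. Call $a$ \emph{essential} for $v$ if $E_{v,a}$ holds and $a\in Z$, and let $e(v)$ count the essential vertices. The vertex $a$ is counted by $b(v)$ exactly when $E_{v,a}$ holds and $a\notin Z$. Therefore $\E[b(v)]\le\E[e(v)]/p$.

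Now fix $Z$, and suppose that $e(v)\ge2$. Then $v$ has no neighbor in $Z_i$, so $Q_v(Z_i)$ is nonempty. For each essential vertex $a$, follow a path in $Q_v(Z_i\setminus\{a\})$ from $v$ to the first neighbor $z_{v,a}$ of $a$. The vertex $z_{v,a}$ has a neighbor in $Q_v(Z_i)$, and $a$ is its only neighbor in $Z_i$.

Let $Y$ be a set of such vertices $v$, lying in distinct components of $G_i$, and let $I\subseteq Z_i$ be independent. Let $F$ be the bipartite graph joining each $v\in Y$ to its essential vertices in $I$. Every subgraph $F'$ of $F$ is an induced minor of $G$: keep its vertices in $I$, and represent each of its vertices $v\in Y$ by
\[
Q_v(Z_i)\cup\{z_{v,a}:va\in E(F')\}.
\]
Every minor of $F$ arises from a subgraph by contractions, so $F$ is $H$-minor-free. By Mader's theorem~\cite{Mad67}, it has $O(|Y|+|I|)$ edges.

The set $Z_i$ splits into $t+1$ independent sets. By \Cref{cl:few}, the vertices with $e(v)\ge2$ split into $O(K)$ sets $Y$ as above. Thus $\sum_ve(v)=O(|V_i|+K|Z_i|)$. Taking expectations and using $\E|Z_i|=p|V_{>i}|$ proves the claim.
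\end{claimproof}

To allow derandomization, we bound $b(v)$ by a number of queries. Compute $Q_v(Z_i)$ by a fixed graph search in $G_i$ starting at $v$. On reaching a vertex $z$, skip it if it has a neighbor already known to be in $Z_i$. Otherwise, query all its unqueried neighbors in $U$ for membership in $Z$, and continue through $z$ if none belongs to $Z$. Let $q(v)$ be the number of queries, so that $b(v)\le q(v)$.

Each nonempty batch contains at most $3t$ queries. Given the earlier answers, all its answers are negative with probability at least $1/2$, and in that case it contributes at least one new vertex to $b(v)$. Hence $\E[q(v)]\le6t\,\E[b(v)]$. Let $X_3$ be the set of vertices $v\notin X_1$, of any level, with $q(v)>m$. Since $\sum_i2^i|V_{>i}|\le w(G)$, \Cref{cl:sample} and Markov's inequality give
\[
\E[w(X_3)]=O\Big(\frac{1/p+K}{m}\Big)w(G).
\]
Put $X=X_1\cup X_2\cup X_3$. We can choose $K$, $1/p$ and $m$ polynomial in $1/\varepsilon$ so that $w(X_1)+\E[w(X_2)+w(X_3)]\le\varepsilon w(G)$. Membership of a vertex in $X_2$ or $X_3$ is decided by at most $m+3t$ adaptive queries. The method of conditional expectations therefore finds a choice of $Z$ with $w(X)\le\varepsilon w(G)$ in time $2^{O(m)}n^{O(1)}$.

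Finally, let $v\in V_i\setminus X$. The component of $G[V_{\le i}\setminus X]$ containing $v$ is contained in $Q_v(Z_i)$. It thus has $O(K)$ vertices in $V_i$ and at most $m$ neighbors in $V_{>i}$. Eliminate the vertices of $G-X$ in order of increasing level, each time making the neighborhood a clique. When $v$ is eliminated, all its remaining neighbors are among these $O(K)+m$ vertices. This gives a tree decomposition of width $O(K)+m$.
\end{proof}

\section{Small separators do not imply fragility}\label{sec:counter}

Our counterexample is a tree of copies of a graph $T_J$, each copy being mapped to its parent by a homomorphism. Every vertex is adjacent to all its ancestors. Once two surviving ancestors are separated by a tree decomposition, nearly every later copy has to be cut between them. The graphs $T_j$ are designed so that such a cut at scale $j+1$ produces a cut at scale $j$ with constant probability, while no earlier cut is lost. Cuts therefore accumulate down to the smallest scale, where they cost a constant fraction of the vertices.

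\subsection{The construction}

Each graph $T_j$ has three \emph{marked edges}, called \emph{left}, \emph{middle} and \emph{right}. The graph $T_0$ is the path $v_1\cdots v_6$, with marked edges $v_1v_2$, $v_3v_4$ and $v_5v_6$. To obtain $T_{j+1}$, take three copies $T_j\times\{1\}$, $T_j\times\{2\}$ and $T_j\times\{3\}$, called \emph{rows}, and add two \emph{switches}.
\begin{itemize}
\item For the right edge $xy$ of $T_j$, add $(x,1)(y,2)$ and $(x,2)(y,1)$.
\item For the left edge $xy$ of $T_j$, add $(x,2)(y,3)$ and $(x,3)(y,2)$.
\end{itemize}
The left, middle and right edges of $T_{j+1}$ are the middle edges of rows $1$, $2$ and $3$, respectively. The projection $\pi\colon T_{j+1}\to T_j$ is a homomorphism. We write $|T_j|=6\cdot3^j$ for the number of vertices.

\begin{lemma}\label{lem:Tj}
Each $T_j$ is connected and bipartite, and has treewidth at most two. Its marked edges are bridges. The left and right edges each have at least $|T_j|/9$ vertices on either side. Every ball of radius $R\ge1$ in $T_j$ has $O(R^2)$ vertices, uniformly in $j$.
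\end{lemma}

\begin{proof}
We also show, by induction, that the middle edge separates the other two and has at least $|T_j|/3$ vertices on either side, and that distinct marked edges are at distance at least $2^j$. All assertions other than the last one of the lemma are clear for $T_0$.

A switch joins two bridges from different components and creates exactly one cycle, of length four. Hence all blocks are edges or $4$-cycles, and the middle edges of the rows remain bridges. The middle edge of row $2$ separates the two switches, and so separates row $1$ from row $3$. The middle edge of row $1$ or $3$ has at least a third of that row on one side and all of row $2$ on the other. A path between the middle edges of different rows must reach a switch in each of these rows, so it has length at least $2\cdot2^j$. This completes the induction.

For $i\le j$, the graph $T_j$ is partitioned into copies of $T_i$, which we call cells. Edges between cells belong to switches on marked edges of the cells. Each such marked edge is used by at most one switch, because a left or right edge is never marked again. A path of length less than $2^i$ cannot travel between distinct marked edges within a cell. Thus a ball of radius less than $2^i$ meets at most four cells. Take the least $i$ with $2^i>R$. The ball has at most $24\cdot3^i=O(R^2)$ vertices, and this bound is trivial if $i>j$.
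\end{proof}

We define seven injective homomorphisms $\tau\colon T_j\to T_{j+1}$ with $\pi\circ\tau=\mathrm{id}$, called \emph{sections}. Three of them are the rows. Each switch gives two more, which map one side of the switched bridge into one of its two rows and the other side into the other row. We record two properties.
\begin{description}
\item[(S1)] Any two sections are connected by a sequence of sections in which consecutive images share at least $|T_{j+1}|/27$ vertices.
\item[(S2)] There is a random section that equals each of the seven with probability at least $1/9$, and whose image contains each vertex with probability exactly $1/3$.
\end{description}
Property (S1) follows from \Cref{lem:Tj}, since a section through a switch shares a side of the bridge with each of its two rows. For (S2), consider three partitions of $V(T_{j+1})$: the three rows, and, for each switch, its two sections together with the remaining row. Choose one of these partitions uniformly, and then one of its members uniformly.

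For positive integers $J$, $M$ and $D$, take a rooted tree with all leaves at depth $D$, in which every other node has $M$ children labeled $\varphi$ for each homomorphism $\varphi\colon T_J\to T_J$. Place a \emph{copy} of $T_J$ at every node. If a node has label $\varphi$, the \emph{parent} of the vertex $x$ of its copy is the vertex $\varphi(x)$ in the copy of the parent node. The graph $G(J,M,D)$ is the disjoint union of the copies, with an edge added between every vertex and each of its ancestors. Let $\mathcal{C}$ be the class of all induced subgraphs of these graphs.

A vertex and its ancestors form a clique. Since $T_J$ has maximum degree at most three, a deepest vertex of any induced subgraph shows that $\mathcal{C}$ has $\alpha$-degeneracy at most four.

\subsection{Separators}

\begin{proof}[Proof of \Cref{main:counter}(1)]
Consider an $n$-vertex induced subgraph of $G(J,M,D)$, and put $\theta=n^{5/6}$ and $R=\lceil n^{1/3}\rceil$. In this proof, a vertex counts among its own ancestors and descendants. If two adjacent vertices lie at or below a node $\nu$, their ancestors in the copy at $\nu$ are equal or adjacent.

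Repeat the following while there is a component $C$ with more than $n/2$ vertices. The \emph{load} of a vertex of $G(J,M,D)$ is the number of its descendants in $C$.

Suppose first that $C$ lies at or below a node whose vertices all have load less than $\theta$. The copy at this node has treewidth at most two. It therefore has at most three vertices whose removal leaves components of total load at most $|C|/2$. Delete their descendants in $C$, of which there are at most $3\theta$. This ends the process.

Otherwise, choose a deepest vertex $x$ of load at least $\theta$, and let $\nu$ be its node. For some $\rho\in\{1,\ldots,R\}$, the vertices at distance exactly $\rho$ from $x$ in the copy at $\nu$ have total load at most $n/R$. Delete their descendants in $C$. Let $Y$ be the set of vertices at distance less than $\rho$ from $x$ in this copy, and delete all ancestors of vertices of $Y$. By \Cref{lem:Tj}, these are covered by $O(R^2)$ cliques.

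The remaining descendants of $Y$ now have no other remaining neighbors in $C$. If a component with more than $n/2$ vertices survives, there are two possibilities. It may avoid the descendants of $Y$, and then it has at least $\theta$ fewer vertices than $C$. Or it lies at or below a single child of $\nu$, and then the first case applies next. Thus the second case occurs at most $n/\theta+1$ times. Counting single vertices as cliques, we delete
\[
(n/\theta+1)\,O(n/R+R^2)+3\theta=O(n^{5/6})
\]
cliques.
\end{proof}

\subsection{The lower bound}

Fix $k$, and choose $J\ge1$ with $\frac49|T_{J-1}|>k$. Choose $N$ and $M$ so large that $\delta:=9/N+k/M$ satisfies $J\delta<1/28$. Let $G=G(J,M,N^J)$.

A \emph{frame of level $j$} is a homomorphism $\sigma$ from $T_j$ into one of the copies. Its \emph{height} is the distance from the node of that copy to the leaves below it. A \emph{lift} of $\sigma$ is an injective frame $\sigma'$ of the same level such that $\sigma(x)$ is a proper ancestor of $\sigma'(x)$ for every $x$.

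The next definitions refer to a set $X\subseteq V(G)$ and a tree decomposition of $G-X$ of independence number at most $k$. The \emph{cost} of a frame $\sigma$ is the fraction of vertices $x$ with $\sigma(x)\in X$. The frame is \emph{split} if there are two vertices of $G-X$ that share no bag, each of which belongs to the image of $\sigma$ or is an ancestor of a vertex in this image. Every lift of a split frame is split. A frame $\sigma$ of level $j\ge1$ is \emph{good} if $\sigma\circ\tau$ is split for some section $\tau\colon T_{j-1}\to T_j$. No frame of level $0$ is good.

\begin{lemma}\label{lem:thin}
For every split frame $\sigma$, there is a set $S$ with $\alpha(S)\le k$ such that every lift of $\sigma$ that avoids $S$ and has cost less than $1/27$ is good.
\end{lemma}

\begin{proof}
Let $a$ and $b$ witness that $\sigma$ is split. Some edge of the decomposition tree separates the bags containing $a$ from those containing $b$. Let $S$ be the intersection of the bags at its ends. Every vertex outside $X\cup S$ has all its bags on one side of this edge, and we color it by that side. Vertices of different colors share no bag, and $a$ and $b$ have different colors.

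Let $\sigma'$ be a lift as in the statement, of level $j$. Both $a$ and $b$ are proper ancestors of vertices in its image. If $j=0$, the image is a path on six vertices that avoids $X\cup S$. Together with $a$ and $b$ it forms a connected subgraph containing both colors, which is impossible. Thus no such lift exists.

Let $j\ge1$, and suppose that $\sigma'$ is not good. Then, for each section $\tau$, the surviving vertices in the image of $\sigma'\circ\tau$ have a single color. Each overlap in (S1) contains a surviving vertex, since the cost is less than $1/27$. Hence every section has a surviving vertex, and all these vertices have the same color. One of $a$ and $b$ has the other color. It is an ancestor of a vertex in the image of some $\sigma'\circ\tau$, and this frame is therefore split, a contradiction.
\end{proof}

In the following lemma it is important that the coefficient $27$ does not grow during the induction.

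\begin{lemma}\label{lem:lift}
Let $0\le j\le J$, and let $\sigma$ be a frame of level $j$ and height at least $N^{J-j}$. There is a random lift $\sigma'$ of $\sigma$, at most $N^{J-j}$ generations below it, whose distribution is independent of $X$ and of the tree decomposition, such that the following hold.
\begin{enumerate}
\item For every $S$ with $\alpha(S)\le k$, the image of $\sigma'$ meets $S$ with probability at most $k/M$.
\item $\Pr[\sigma'\text{ is not good}]\le27\,\E[\cost(\sigma')]+(J-j)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $j$. If $j=J$, then $\sigma$ is itself a label. Choose uniformly one of the $M$ children with this label, and let $\sigma'$ be the identity map onto its copy. These $M$ copies are pairwise anticomplete, so $S$ meets at most $k$ of them. This proves (1).

If $\cost(\sigma')<1/27$, then at least $\frac89|T_{J-1}|$ vertices of the first row survive. The row is bipartite, so more than $k$ of these are pairwise nonadjacent. They do not all lie in one bag, and by the Helly property of subtrees, two of them share no bag. Thus $\sigma'$ is good, and (2) follows from Markov's inequality.

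Now let $j<J$ and put $\sigma_0=\sigma$. For $i=1,\ldots,N$, apply the induction hypothesis to the frame $\sigma_{i-1}\circ\pi$ of level $j+1$, obtaining a random lift $\rho_i$. Choose an independent random section $\tau_i$ as in (S2), and put $\sigma_i=\rho_i\circ\tau_i$. Since $\pi\circ\tau_i=\mathrm{id}$, the frame $\sigma_i$ is a lift of $\sigma_{i-1}$. Each round descends at most $N^{J-j-1}$ generations, so all rounds are defined. We output $\sigma'=\sigma_i$ for a uniformly random $i\in\{1,\ldots,N\}$.

Assertion (1) holds for each $\sigma_i$, even conditionally on $\sigma_{i-1}$, because its image is contained in that of $\rho_i$. To prove (2), fix $i$ and condition on $\sigma_{i-1}$. If $\sigma_{i-1}$ is split, then \Cref{lem:thin}, assertion (1) and Markov's inequality give
\[
\Pr[\sigma_i\text{ is not good}]\le27\,\E[\cost(\sigma_i)]+k/M.
\]
Suppose that $\sigma_{i-1}$ is not split. By (S2), we have $\E[\cost(\rho_i)]=\E[\cost(\sigma_i)]$ and $\Pr[\rho_i\text{ is good}]\le9\Pr[\sigma_i\text{ is split}]$. The induction hypothesis yields
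\begin{align*}
\Pr[\sigma_i\text{ is not good}]\le1&=\Pr[\rho_i\text{ is good}]+\Pr[\rho_i\text{ is not good}]\\
&\le9\Pr[\sigma_i\text{ is split}]+27\,\E[\cost(\sigma_i)]+(J-j-1)\delta.
\end{align*}
Let $F_i$ be the event that $\sigma_i$ is split and $\sigma_{i-1}$ is not. Combining the two cases and removing the conditioning, we obtain
\[
\Pr[\sigma_i\text{ is not good}]\le27\,\E[\cost(\sigma_i)]+9\Pr[F_i]+k/M+(J-j-1)\delta.
\]
The events $F_i$ are pairwise disjoint, since lifts of split frames are split. Averaging over $i$ proves (2).
\end{proof}

\begin{proof}[Proof of \Cref{main:counter}(2)]
Apply \Cref{lem:lift} to any frame of level $0$ in the root copy. Let $\mu$ be the distribution of $\sigma'(x)$, where $x$ is a uniformly random vertex of $T_0$. This distribution on $V(G)$ does not depend on $X$. No frame of level $0$ is good, so every $X$ with $\tin(G-X)\le k$ satisfies
\[
1\le27\mu(X)+J\delta<27\mu(X)+1/28.
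\]
Hence $\mu(X)>1/28$. By averaging, however, every $(1-1/28)$-general cover has a member $C$ with $\mu(V(G)\setminus C)\le1/28$. This member satisfies $\tin(G[C])>k$.
\end{proof}

\section{PTASes}\label{sec:ptas}

In \textsc{Max Weight Independent Packing}, we are given a graph and a weighted family of connected subgraphs, each with at most a fixed number $h$ of vertices. The task is to select pairwise anticomplete members of maximum total weight. Given a $(1-1/r)$-general cover with tree decompositions of bounded independence number, a $(1-h/r)$-approximation can be computed in polynomial time~\cite{GMY23}. Such covers also give a PTAS for finding a maximum-weight induced subgraph of bounded clique number that satisfies a fixed near-monotone $\mathsf{CMSO}_2$ property~\cite{GMY24}. Both algorithms use the graph class only through the cover and its decompositions. Since $\tin(G)\le\tw(G)+1$, \Cref{main:fat,main:sparse} give the following.

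\begin{corollary}
Both problems, and in particular \textsc{Max Weight Independent Set}, \textsc{Max Weight Induced Matching} and \textsc{Max Weight Induced Forest}, admit a PTAS on each of the following classes, with no geometric realization in the input:
\begin{itemize}
\item intersection graphs of $c$-fat collections in $\mathbb{R}^d$, for fixed $c$ and $d$;
\item more generally, classes of bounded $\alpha$-degeneracy with oblivious separators;
\item $H$-induced-minor-free graphs with no $K_{s,s}$ subgraph, for fixed $H$ and $s$.
\end{itemize}
\end{corollary}

On the last family, \Cref{main:sparse} gives covers of bounded treewidth. The schemes of Dvo\v{r}\'ak and Lahiri~\cite{DL21} therefore apply as well, including the one for \textsc{Max Weight Distance-$p$ Independent Set} for every fixed $p$.

\end{document}
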